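\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Threshold for Cables in Rings of $\G_a$-Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 14R20}

\begin{abstract}
Freudenburg and Kuroda described the invariant ring of the Daigle--Freudenburg $\G_a$-action on $\A^5$ as a cable algebra. We extend their description to a class of triangular actions in all dimensions, which also contains Roberts' examples. A rational number $\Lambda$ is attached to each action, and infinite cables exist for the natural derivation of the invariant ring exactly when $\Lambda\ge 2$. The ring is then a cable algebra whose relations are the coefficients of finitely many power series. For two families, in dimensions five and six, the Weierstrass $\sigma$-function gives minimal generators and minimal relations in closed form. Below the threshold, we find $\G_a$-actions on $\A^5$ whose invariant rings are not cable algebras for any derivation.
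\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. The invariants of a $\G_a$-action on $\A^n_k$ need not be finitely generated, as Roberts \cite{Roberts} showed for $n=7$, and Daigle and Freudenburg \cite{DF} for $n=5$. To describe such rings by finite data, Freudenburg and Kuroda \cite{FK} use a locally nilpotent derivation of the invariant ring itself. A {\it cable} is a maximal chain $\cdots\to s_2\to s_1\to s_0\to 0$ for this derivation, and a {\it cable algebra} is generated by finitely many cables over its kernel.

The main theorems of \cite{FK} concern the kernel $A$ of
\begin{equation}\label{oneblock}
D_{n,p,q}=a^p\frac{\partial}{\partial x_1}+x_1\frac{\partial}{\partial x_2}+\cdots+x_{n-1}\frac{\partial}{\partial x_n}+a^q\frac{\partial}{\partial v}
\end{equation}
in the case $(n,p,q)=(3,3,2)$. They show that $A$ is generated by one polynomial and one cable for $\partial/\partial v$, that the relations are generated by a sequence of quadratic cables, and that a generating cable can be computed recursively.

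In this paper we allow any number of chains of variables, any lengths and exponents, and any polynomial as the image of $v$. We find the exact range in which a description of this kind persists.

\subsection{Description of Main Results}
Fix positive integers $n_i,p_i$ for $1\le i\le r$. Let $R=k[a_i,x_{i,j}\mid 1\le i\le r,\ 1\le j\le n_i]$ and $B=R[v]$ be polynomial rings, and let $f\in R$. Define a derivation $D$ of $B$ by:
\begin{equation}\label{general}
x_{i,n_i}\to\cdots\to x_{i,1}\to a_i^{p_i}\,,\qquad a_i\to 0\,,\qquad v\to f
\end{equation}
Set $A=\ker D$, and let $\partial$ be the restriction of $\partial/\partial v$ to $A$. Its kernel $K=R\cap A$ is finitely generated. Give $a_i$ the weight $n_i/p_i$ and $x_{i,j}$ the weight $n_i-2j$. Let $\Lambda$ be the least weight occurring in the class of $f$ in $R/DR$. For example:
\[
f=a_1^{q_1}\cdots a_r^{q_r}\quad (0\le q_i<p_i)\qquad\Rightarrow\qquad \Lambda=\textstyle\sum_i n_iq_i/p_i
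\]
The Daigle--Freudenburg derivation has $\Lambda=2$.

\medskip
\begin{itemize}
\item[] {\bf Generators} (Theorem~\ref{generators}): {\it Infinite $\partial$-cables exist if and only if $\Lambda\ge 2$, and this holds if and only if finitely many $\partial$-cables span $A$ as a $K$-module. In this case $A$ is not finitely generated, unless $f\in DR$.}
\medskip
\item[] {\bf Relations} (Theorem~\ref{relations}): {\it If $\Lambda\ge 2$, the ideal of relations over $K$ is generated by the coefficients of finitely many power series, each of degree at most two in the generators.}
\medskip
\item[] {\bf Constructs} (Theorem~\ref{elliptic}): {\it Let $D=D_{n,p,q}$ with $n\in\{3,4\}$ and $2/n\le q/p<1$. Then $A$ is generated over a polynomial ring $k^{[n-1]}\subset K$ by the single cable
\[
\sum_{l\ge 0}s_lz^l=a^{p-q}\,\frac{z\,\sigma(z+u)}{\sigma(z)\sigma(u)}\,e^{\kappa z}
\]
for explicit $u$ and $\kappa$, where $\sigma$ is a Weierstrass $\sigma$-function. The addition formula for this series gives a minimal set of relations.}
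\end{itemize}
\medskip

The last result is new also for $(n,p,q)=(3,3,2)$. It gives a closed form for the cable of \cite[Thm.~7.6]{FK}, and it determines the constants in the relations which were left open in \cite[\S 7.2]{FK}.

It is natural to hope that $A$ is a cable algebra for every value of $\Lambda$, perhaps for a derivation other than $\partial$. This is false in dimension five.

\medskip
\begin{itemize}
\item[] (Theorem~\ref{noncable}) {\it The kernel of $D_{3,p,q}$ is finitely generated if $0<q/p\le 1/2$. It is not a cable algebra if $1/2<q/p\le 13/25$.}
\end{itemize}
\medskip

When $\Lambda<2$, the pair $(A,\partial)$ is a cable pair exactly when $A$ is finitely generated. We do not decide finite generation throughout this range; see \S\ref{remaining}.

Finally, we show that all of Roberts' rings $\mathcal{A}_m$, $m\ge 2$, are cable algebras (Corollary~\ref{roberts}), and that the ideals $\mathcal{Q}_2,\mathcal{Q}_4,\mathcal{Q}_6,\dots$ of \cite{FK} are all prime (Theorem~\ref{Qideals}). Both questions were raised in \cite{FK}.

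\subsection{Additional Background}
When all $n_i=1$ and $f$ is a monomial, sufficient conditions for non-finite generation are due to Roberts \cite{Roberts}, Kojima and Miyanishi \cite{KM}, and Kuroda \cite{Kuroda}; see also Tanaka \cite{Tanaka}. For $r=3$, Kuroda's condition amounts to $\Lambda\ge 2$. He conjectured that it is also necessary, and Corollary~\ref{kuroda} shows that it is not. Non-finite generation for $D_{3,m+1,m}$, $m\ge 2$, is discussed in \cite[\S 7.2]{Book}.

Infinite generating sets were found by Kuroda \cite{Kuroda} for Roberts' rings, and by Tanimoto \cite{Tanimoto} for the known examples in dimensions five and six. Dufresne and Kraft \cite{DuK} studied the quotient scheme in Roberts' example. More recently, Hart \cite{Hart} computed the finite generation ideal of $\ker D_{3,3,2}$.

The series used in \S\ref{sec:elliptic} is Kronecker's function. Its coefficients and their quadratic identities are familiar in the theory of elliptic polylogarithms \cite{BL,FM}. The obstruction used in \S\ref{sec:noncable}, a line bundle of infinite order on a curve, goes back to Zariski \cite{Zariski}. The use of blow-ups of weighted projective planes follows Cutkosky \cite{Cutkosky}, and related valuations at the node of a cubic appear in \cite{DHKRS,LXZ}.

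\subsection{Outline}
\begin{itemize}
\item[1.] Introduction
\item[2.] Locally Nilpotent Derivations and Cables
\item[3.] The Derivation $D$ and the Number $\Lambda$
\item[4.] Generators of $A$
\item[5.] Relations in $A$
\item[6.] Monogenetic Rings in Dimensions Five and Six
\item[7.] Invariant Rings Which Are Not Cable Algebras
\item[8.] Roberts' Derivations
\item[9.] Further Comments and Questions
\end{itemize}

\section{Locally Nilpotent Derivations and Cables}

\subsection{Basic Properties}
Let $\delta\ne 0$ be a locally nilpotent derivation of a $k$-domain $C$. We use the following facts from \cite[Ch.~1]{Book}.
\begin{itemize}
\item[(i)] $\ker\delta$ is factorially closed in $C$.
\item[(ii)] If $c=\delta t\ne 0$ and $\delta c=0$, then $C_c=(\ker\delta)_c[t]$ is a polynomial ring.
\item[(iii)] Suppose that $C$ is graded by a subgroup of $\Q^2$ and that $\delta$ has finitely many homogeneous components. Then the component at a vertex of the convex hull of their degrees is locally nilpotent.
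\end{itemize}

\subsection{Cables}
The terminology is that of \cite{FK}. A {\it $\delta$-cable} is a sequence $\hat s=(s_l)$ with $0\ne s_0\in\ker\delta$ and $\delta s_l=s_{l-1}$, which is infinite or ends outside $\delta C$. The $s_l$ are its {\it vertices}, and $s_0$ is its {\it root}. Each non-zero element of $C$ lies on a cable.

If finitely many $\delta$-cables generate $C$ as an algebra over $\ker\delta$, then $(C,\delta)$ is a {\it cable pair} and $C$ is a {\it cable algebra}. It is {\it monogenetic} if one cable suffices. We identify an infinite cable with the series $s(z)=\sum_l s_lz^l$. The defining conditions then read $\delta s=zs$ and $s(0)\ne 0$.

\section{The Derivation $D$ and the Number $\Lambda$}

\subsection{Weights}
Let $D$ be as in (\ref{general}). Put $x_{i,0}=a_i^{p_i}$, $N=n_1+\cdots+n_r$ and $\rho=p_1\cdots p_r$. The weights
\[
\wt a_i=n_i/p_i\,,\qquad \wt x_{i,j}=n_i-2j
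\]
grade $R$ by $\frac{1}{\rho}\Z$, and $D|_R$ is homogeneous of weight 2. We write $R_m$, $R_{\ge m}$ and $R_{>m}$ for the corresponding sums of weight spaces. The ring $K$ and the $K$-module $H=R/DR$ are graded as well. Let $P=k[x_{i,j}\mid 1\le i\le r,\ 0\le j\le n_i]$ and $P^D=P\cap K$. Then:
\begin{equation}\label{free}
R=\bigoplus_e a^eP\,,\qquad K=\bigoplus_e a^eP^D\qquad (a^e=a_1^{e_1}\cdots a_r^{e_r},\ 0\le e_i<p_i)
\end{equation}

\begin{lemma}\label{sl2}
The following properties hold.
\begin{itemize}
\item[{\bf (a)}] $P_{>0}\subset DP$, and $P^D\cap DP=P^D_{>0}$.
\item[{\bf (b)}] $K$ is finitely generated over $k$, and $K\subset R_{\ge 0}$.
\item[{\bf (c)}] $H$ is a torsion-free $K_0$-module, and $H_{\ge 2}$ is a finitely generated $K_0$-module.
\end{itemize}
\end{lemma}

\begin{proof}
The span of $x_{i,0},\dots,x_{i,n_i}$ is the irreducible $SL_2$-module of highest weight $n_i$, with raising operator $D$ and the given weights. So $SL_2$ acts on $P$, and $P^D$ is spanned by highest weight vectors. This gives (a). It also shows that $K\subset R_{\ge 0}$ and $K_0=P^{SL_2}$. By the Maurer--Weitzenb\"ock Theorem $P^D$ is finitely generated, so (b) follows from (\ref{free}).

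Let $L\subset P$ be the kernel of the lowering operator. Then $P=L\oplus DP$ as $K_0$-modules, so $H\cong\bigoplus_e a^eL$ is torsion-free. The Weyl element identifies $L_{-m}$ with $P^D_m$, which is finite over $K_0$ and is zero for $m<0$. Thus $H_{\ge 2}$ is a finite sum of finite $K_0$-modules.
\end{proof}

\begin{definition}
$\Lambda$ is the least weight of a non-zero component of the class of $f$ in $H$. If $f\in DR$, then $\Lambda=\infty$.
\end{definition}

Replacing $v$ by $v-g$ with $g\in R$ replaces $f$ by $f-Dg$, and changes neither $A$ nor $\partial$. We may therefore assume that either $f=0$, or $f\in R_{\ge\Lambda}$ and its component $f_\Lambda$ is not in $DR$.

\subsection{Chains}
Set $I_l=K\cap\partial^lA$ and $I_\infty=\bigcap_l I_l$; these are ideals of $K$. Given $w_0,\dots,w_l\in R$, the polynomial $\sum_j w_jv^{l-j}/(l-j)!$ belongs to $A$ if and only if:
\begin{equation}\label{chain}
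Dw_0=0\,,\qquad Dw_j=-fw_{j-1}\quad (1\le j\le l)
\end{equation}
We call such a sequence a {\it chain}. Thus $I_l$ consists of the first terms of chains $w_0,\dots,w_l$. In the same way, the infinite $\partial$-cables are the series $e^{vz}w(z)$, where $w\in R[[z]]$ satisfies $w(0)\ne 0$ and is killed by:
\[
\nabla=D+zf
\]
Since $D$ has a slice on $R_{a_1}$, we have $a_1^mf\in DR$ for large $m$. Hence $\partial\ne 0$, and $A$ has elements of arbitrarily large degree in $v$.

\section{Generators of $A$}

This section proves the following theorem, and then identifies the roots of the cables for a large class of monomials $f$.

\begin{theorem}\label{generators}
The following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda\ge 2$.
\item[(ii)] The vertices of finitely many $\partial$-cables span $A$ as a $K$-module.
\item[(iii)] There is an infinite $\partial$-cable.
\item[(iv)] $I_\infty\ne(0)$.
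\end{itemize}
If $2\le\Lambda<\infty$, then $A$ is not finitely generated over $k$. If $\Lambda<2$, then $(A,\partial)$ is a cable pair if and only if $A$ is finitely generated over $k$.
\end{theorem}

\subsection{The Case $\Lambda\ge 2$}
In this case every chain lies in $R_{\ge 0}$. Indeed, $w_0\in K\subset R_{\ge 0}$. If $w_{j-1}\in R_{\ge 0}$, then $Dw_j\in R_{\ge 2}$. So the components of $w_j$ of negative weight lie in $K$, and hence vanish.

\begin{lemma}\label{stable}
If $\Lambda\ge 2$, there exists $d\ge 1$ such that each non-zero element of $I_d$ is the root of an infinite $\partial$-cable. In particular, $I_d=I_\infty$.
\end{lemma}

\begin{proof}
Let $Q$ be the cokernel of the $K[[z]]$-linear map:
\[
\nabla:R_{\ge 0}[[z]]\to R_{\ge 2}[[z]]
\]
By Lemma~\ref{sl2}(c), $R_{\ge 2}=DR_{\ge 0}+\sum_iKh_i$ for finitely many $h_i\in R_{\ge 2}$. So each $g\in R_{\ge 2}[[z]]$ has the form $\nabla w+\sum_ic_ih_i+zg_1$ with $w\in R_{\ge 0}$, $c_i\in K$ and $g_1\in R_{\ge 2}[[z]]$. Iterating, we see that the $h_i$ generate $Q$ over the noetherian ring $K[[z]]$. Hence some $z^d$ with $d\ge 1$ kills every element of $Q$ which is killed by a power of $z$.

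Let $w_0,\dots,w_d$ be a chain, and put $w=\sum_jw_jz^j$. Then $\nabla w=z^{d+1}fw_d$. By the choice of $d$, we have $z^dfw_d=\nabla\tilde w$ for some $\tilde w\in R_{\ge 0}[[z]]$. The series $w-z\tilde w$ is killed by $\nabla$ and has constant term $w_0$.
\end{proof}

\begin{lemma}\label{nonfg}
If $2\le\Lambda<\infty$, then no finitely generated subalgebra of $A$ contains an infinite $\partial$-cable.
\end{lemma}

\begin{proof}
Let $w_0,\dots,w_l$ be a chain, and put $w_{-1}=0$. We show by induction that $w_j\in R_{>0}$ for $j<l$. Let $c$ be the component of $w_j$ of weight zero. Since $Dw_j=-fw_{j-1}\in R_{>2}$, we have $c\in K_0$. The component of weight $\Lambda$ in $Dw_{j+1}=-fw_j$ gives $cf_\Lambda\in DR$. So $c=0$ by Lemma~\ref{sl2}(c).

Therefore $A\subset R_{\ge 0}+vR_{>0}[v]$. Each finite subset of $A$ thus lies in the ring $\bigoplus_lR_{\ge\epsilon l}\,v^l$ for some $\epsilon>0$. This ring contains no infinite cable $(s_l)$, since the coefficient of $v^l$ in $s_l$ is $s_0/l!$.
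\end{proof}

\subsection{The Case $\Lambda<2$}

\begin{lemma}\label{below}
If $\Lambda<2$, there exists $\epsilon>0$ such that $I_l\subset R_{\ge\epsilon l}$ for all $l$.
\end{lemma}

\begin{proof}
Put $\gamma=2-\Lambda$, $\epsilon=\min\{\gamma/2,1/\rho\}$ and $\wt v=-\gamma$. The component of $D$ of lowest weight is the derivation $D_0$ obtained by replacing $f$ with $f_\Lambda$.

Let $g\in\ker D_0$ be non-zero and homogeneous. Let $n=\deg_vg$, and let $m$ be the weight of its leading coefficient $c\in K$. We claim that $m\ge\epsilon n$. Both sides are additive in $g$, and the factors of $g$ are homogeneous elements of $\ker D_0$. So we may assume that $g$ is irreducible.

The case $n=0$ is Lemma~\ref{sl2}(b). If $n=1$, then $cf_\Lambda\in DR$, so $m>0$ by Lemma~\ref{sl2}(c), and hence $m\ge 1/\rho$. Let $n\ge 2$. The discriminant of $g$ with respect to $v$ is non-zero, of weight $(n-1)(2m-n\gamma)$. The automorphism $\exp(tD_0)$ fixes $g$, preserves $R$, and translates $v$ by an element of $R$. Since discriminants are unchanged by translation, the discriminant of $g$ lies in $K$. Thus $2m\ge n\gamma$, and the claim is proved.

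It follows that $\wt g\ge-(\gamma-\epsilon)n$. Now take any $g\in A$ with $\deg_vg\le l$. Its lowest component lies in $\ker D_0$, so all its components have weight at least $-(\gamma-\epsilon)l$. Since $\partial$ has weight $\gamma$, we get $\partial^lg\in R_{\ge\epsilon l}$.
\end{proof}

\subsection{Proof of Theorem~\ref{generators}}\label{choice}
Assume (i), and take $d$ as in Lemma~\ref{stable}. Choose infinite cables $\hat s_i=(s_i^{(l)})$, $1\le i\le t$, whose roots generate $I_\infty$. The $K$-module $\ker\partial^d$ has a filtration with quotients $I_0,\dots,I_{d-1}$. It therefore has finitely many non-zero generators $u_1=1,u_2,\dots,u_m$.

If $g\in A$ has degree $l\ge d$ in $v$, then $\partial^lg=\sum_ic_is_i^{(0)}$ with $c_i\in K$, and $g-\sum_ic_is_i^{(l)}$ has smaller degree. By induction:
\begin{equation}\label{span}
A=\sum_\alpha Ku_\alpha+\sum_{i,l}Ks_i^{(l)}
\end{equation}
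Each $u_\alpha$ lies on a cable, so (ii) holds.

Since degrees in $v$ are unbounded on $A$, (ii) implies (iii). Clearly (iii) implies (iv), and (iv) implies (i) by Lemma~\ref{below}. Non-finite generation follows from Lemma~\ref{nonfg}. If $\Lambda<2$, every cable is finite, and the last assertion follows because $K$ is finitely generated. $\Box$

\subsection{Explicit Roots}
Choose finitely many homogeneous generators of the classical covariant ring $P^D$, and let $c_1,\dots,c_h$ be those of positive weight.

\begin{theorem}\label{roots}
Let $f=\prod_ia_i^{q_i}$ with $q_i<p_i$, and put $b_i=a_i^{p_i-q_i}$. Assume that $N\ge 3$ and all $q_i/p_i\ge 2/3$, or that $N\ge 4$ and all $q_i/p_i\ge 1/2$. Then:
\[
I_\infty=I_1=(b_1,\dots,b_r,c_1,\dots,c_h)
\]
Each of these generators is the root of an infinite $\partial$-cable. Any infinite cables whose roots generate $I_1$ span $A$ over $K$, together with $1$.
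\end{theorem}

\begin{proof}
By (\ref{free}) and Lemma~\ref{sl2}(a), $K\cap DR=(c_1,\dots,c_h)$. The quotient of $K$ by this ideal is the truncated polynomial ring $K_0[a_1,\dots,a_r]/(a_1^{p_1},\dots,a_r^{p_r})$. There the annihilator of $f$ is $(b_1,\dots,b_r)$, and this computes $I_1$.

Write one of the listed generators as $w_0=a^eg$, where $(a^e,g)$ is $(b_i,1)$ or $(1,c_j)$. Let $e(l)$ be the vector of remainders of $e_i+lq_i$ modulo $p_i$. We construct an infinite chain with $w_l\in a^{e(l)}P$ homogeneous of weight $\wt w_0+l(\Lambda-2)$. Given $w_{l-1}$, we have $fw_{l-1}\in a^{e(l)}P_m$, where:
\[
m=\wt g+\sum_in_i\Big\lfloor\frac{e_i+lq_i}{p_i}\Big\rfloor-2l+2
\]
Let $(N_0,\lambda)$ be $(3,2/3)$ or $(4,1/2)$, according to the hypothesis. For both types of $w_0$:
\[
m\ge 3+\lfloor(l-1)\lambda\rfloor+(N_0-1)\lfloor l\lambda\rfloor-2l
\]
The right side is periodic in $l$, with values $1,1,2$ in the first case and $1,2$ in the second. So $m>0$, and $w_l$ exists by Lemma~\ref{sl2}(a). The last assertion follows as in \S\ref{choice}, with $d=1$.
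\end{proof}

\section{Relations in $A$}

Assume that $\Lambda\ge 2$, and keep the notation of \S\ref{choice}. Take variables $U_\alpha$ and $X_i^{(l)}$, and put $X_i(z)=\sum_lX_i^{(l)}z^l$. By (\ref{span}), there is a surjection of $K$-algebras:
\[
\Phi:K[U_\alpha,X_i^{(l)}]\to A\,,\qquad U_\alpha\mapsto u_\alpha\,,\quad X_i^{(l)}\mapsto s_i^{(l)}
\]

\begin{theorem}\label{relations}
The ideal $\ker\Phi$ is generated by finitely many polynomials of degree at most two, together with the coefficients of finitely many series of the following types, in which each $c$ is a power series over $K$.
\begin{itemize}
\item[(R1)] $\sum_ic_i(z)X_i(z)$
\smallskip
\item[(R2)] $X_i(z_1)X_j(z_2)-\sum_nc_{ijn}(z_1,z_2)X_n(z_1+z_2)$
\smallskip
\item[(R3)] $U_\alpha X_i(z)-\sum_n\sum_{e<d}c_{\alpha ine}(z)\,(d/dz)^eX_n(z)$
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1: Linear relations.} Let $M$ be the kernel of $\partial-z$ on $A[[z]]$. If $s\in M$, then $s(0)\in I_\infty$, so $s\in\sum_iKs_i(z)+zM$. Iterating, we see that $s_1(z),\dots,s_t(z)$ generate $M$ over $K[[z]]$. This ring is noetherian, and we take for (R1) a finite generating set of their syzygies.

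{\it Step 2: Products.} The series $s_i(z_1)s_j(z-z_1)$ is killed by $\partial-z$. So its coefficients with respect to $z_1$ lie in $M$. This gives a relation (R2) for each pair $i,j$.

For $s\in M$, differentiating $\partial s=zs$ gives $(\partial-z)(d/dz)^es=e\,(d/dz)^{e-1}s$. Hence, if $g\in A[[z]]$ and $(\partial-z)^eg=s\in M$, then $(\partial-z)^e$ kills $g-(d/dz)^es/e!$. By induction:
\[
\ker(\partial-z)^d=\sum_{e<d}(d/dz)^eM
\]
Since $(\partial-z)^d(u_\alpha s_i)=(\partial^du_\alpha)s_i=0$, we obtain a relation (R3) for each pair $\alpha,i$.

For the finitely many polynomials, take $U_1-1$, a relation expressing each $u_\alpha u_\beta$ by (\ref{span}), and generators of the $K$-module of linear relations among the $u_\alpha$ and the $s_i^{(l)}$ with $l<d$. Let $J\subset\ker\Phi$ be the ideal generated by all the relations chosen.

{\it Step 3: $J=\ker\Phi$.} Modulo $J$, every element of $\ker\Phi$ is a $K$-linear form $L$ in the variables. Suppose that the largest upper index in $L$ is $l\ge d$, and let $c_i$ be the coefficient of $X_i^{(l)}$. Applying $\partial^l$ to $\Phi(L)=0$ gives $\sum_ic_is_i^{(0)}=0$. Therefore $\sum_ic_is_i(z)=z\sum_ig_i(z)s_i(z)$ for some $g_i\in K[[z]]$.

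By (R1), the coefficients of $\sum_i(c_i-zg_i(z))X_i(z)$ lie in $J$. Subtracting the coefficient of $z^l$ from $L$ lowers $l$. After finitely many steps all upper indices are less than $d$, and then $L\in J$.
\end{proof}

\section{Monogenetic Rings in Dimensions Five and Six}\label{sec:elliptic}

\subsection{Definitions}\label{defs}
Let $D=D_{n,p,q}$ with $n\in\{3,4\}$ and $0<q<p$. Put $x_0=a^p$ and $b=a^{p-q}$. The following polynomials belong to $A$:
\begin{gather*}
s_1=bv-x_1\,,\qquad F=2x_0x_2-x_1^2\,,\qquad G=3x_0^2x_3-3x_0x_1x_2+x_1^3\\
h=9x_0^2x_3^2-18x_0x_1x_2x_3+8x_0x_2^3+6x_1^3x_3-3x_1^2x_2^2
\end{gather*}
When $n=4$, so do:
\[
h_2=2x_0x_4-2x_1x_3+x_2^2\,,\qquad h_3=6Fx_4-9x_0x_3^2+6x_1x_2x_3-2x_2^3
\]
They satisfy $F^3+G^2=x_0^2h$ and $h=3Fh_2-x_0h_3$. Over $k[a^{\pm1}]$, the elements $x_1,s_1,F,G$, with $h_2$ if $n=4$, are coordinates on $B_a$. In these coordinates $D=x_0\,\partial/\partial x_1$. Hence:
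\begin{equation}\label{local}
A_a=k[a^{\pm1},s_1,F,G]\quad(n=3)\,,\qquad A_a=k[a^{\pm1},s_1,F,G,h_2]\quad(n=4)
\end{equation}

For the rest of this section, assume that $\Lambda=nq/p\ge 2$. Define $C\subset K$ and $g_2,g_3\in C$ by:
\[
\begin{array}{llll}
n=3:& C=k[a,h]\,,& g_2=0\,,& g_3=-4a^{6q-4p}h\\
n=4:& C=k[a,h_2,h_3]\,,& g_2=12a^{4q-2p}h_2\,,& g_3=4a^{6q-3p}h_3
\end{array}
\]
The exponents of $a$ are non-negative precisely because $\Lambda\ge 2$. By the identities above, the point $(\xi,\eta)=(-F/b^2,\,2G/b^3)$ satisfies:
\begin{equation}\label{curve}
\eta^2=4\xi^3-g_2\xi-g_3
\end{equation}

Let $\sigma(z)=z+O(z^5)$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ be the Weierstrass series for $g_2,g_3$. Their coefficients lie in $\Q[g_2,g_3]$, and $(\wp,\wp')$ satisfies (\ref{curve}). We use the classical identities below \cite[Ch.~XX]{WW}. With denominators cleared, they are identities of formal power series.
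\begin{gather}
\zeta(z+u)-\zeta(z)-\zeta(u)=\frac12\,\frac{\wp'(z)-\wp'(u)}{\wp(z)-\wp(u)}\label{W1}\\
\zeta(z_1)+\zeta(z_2)+\zeta(u)-\zeta(z_1+z_2+u)=\frac{\sigma(z_1+z_2)\sigma(z_1+u)\sigma(z_2+u)}{\sigma(z_1)\sigma(z_2)\sigma(u)\sigma(z_1+z_2+u)}\label{W2}
\end{gather}

Take variables $X_1,X_2,\dots$ and put $X(z)=b/z+X_+(z)$, where $X_+(z)=\sum_{l\ge1}X_lz^{l-1}$. With $z=z_1+z_2$, define:
\[
\Theta=X(z_1)X(z_2)-\big(X_1+b\,(\zeta(z_1)+\zeta(z_2)-\zeta(z))\big)X(z)+bX'(z)
\]
Then $\Theta=X(z_1)X(z_2)-X_1X_+(z)-bL$, where:
\[
L=(\zeta(z_1)+\zeta(z_2))X(z)+\big(X_1/z-\zeta(z)X(z)-X'(z)\big)
\]
The second summand is a power series in $z$. Since $\zeta$ is odd, $z_1z_2(\zeta(z_1)+\zeta(z_2))$ is a power series divisible by $z$. Thus $z_1z_2L$ is a power series, and the coefficient of $z_1^{i-1}z_2^{j-1}$ in $\Theta$ is
\begin{equation}\label{theta}
\Theta_{ij}=X_iX_j-\binom{i+j-2}{i-1}X_1X_{i+j-1}-bL_{ij}\qquad(i,j\ge2)
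\end{equation}
where $L_{ij}$ is a $C$-linear combination of $b,X_1,X_2,\dots$. For example, $\Theta_{22}=X_2^2-2X_1X_3+2bX_4-g_2b^2/20$.

\subsection{The Cable and Its Relations}
Let $\OO=k(x_1,\dots,x_n,v)[[a]]$, noting that $B_a\cap\OO=B$.

\begin{theorem}\label{elliptic}
Let $n\in\{3,4\}$ and $2/n\le q/p<1$.
\begin{itemize}
\item[{\bf (a)}] There is a unique non-zero $u\in a\OO$ with $\wp(u)=-F/b^2$ and $\wp'(u)=2G/b^3$. If $\kappa=s_1/b-\zeta(u)$, then
\[
s(z)=b\,\frac{z\,\sigma(z+u)}{\sigma(z)\sigma(u)}\,e^{\kappa z}=b+s_1z+s_2z^2+\cdots
\]
is an infinite $\partial$-cable $\hat s$ in $A$, and $s(z)\equiv-x_1ze^{vz}\pmod a$.
\smallskip
\item[{\bf (b)}] $A=C[\hat s]$. It is a free $C$-module with basis $\{1\}\cup\{s_1^es_l\mid e\ge0,\ l\ge1\}$.
\smallskip
\item[{\bf (c)}] $A\cong C[X_1,X_2,\dots]/(\Theta_{ij}\mid 2\le i\le j)$. Here $C$ is a polynomial ring in its listed generators, and no generator or relation of this presentation over $k$ can be omitted.
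\end{itemize}
\end{theorem}

\begin{proof}
(a) In the coordinates $T=-2\xi/\eta$ and $W=-2/\eta$, equation (\ref{curve}) becomes $W=T^3-\frac14g_2TW^2-\frac14g_3W^3$. For $T\in a\OO$, it has at most one solution $W\in a\OO$. Our point has $T=bF/G$ and $W=-b^3/G$. These lie in $a\OO$, since $F$ and $G$ are units of $\OO$.

The series $-2\wp(z)/\wp'(z)=z+O(z^5)$ is invertible under composition, so it takes the value $T$ at a unique $u\in a\OO$. Then $-2/\wp'(u)=W$ by the uniqueness just noted. This proves the first assertion, and shows that $u\in T+T^5\OO$.

It follows that $b/\sigma(u)$ is a unit of $\OO$, congruent to $G/F\equiv-x_1$ modulo $a$. Also $\zeta(u)\in1/T+a\OO$. So, modulo $a\OO$:
\[
\kappa\equiv v-\frac{x_1F+G}{bF}=v-\frac{a^q(3x_0x_3-x_1x_2)}{F}\equiv v
\]
The series $z/\sigma(z)$ and $\sigma(z+u)$ lie in $\OO[[z]]$, and their product is congruent to $z$. Hence $s(z)\in\OO[[z]]$ and $s(z)\equiv-x_1ze^{vz}$.

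On the other hand, $s(0)=b$, and (\ref{W1}) gives:
\begin{equation}\label{logder}
\frac{s'(z)}{s(z)}=\frac{s_1}{b}+\frac1z+\frac12\,\frac{\wp'(z)-2G/b^3}{\wp(z)+F/b^2}=\frac{s_1}{b}+\frac{F}{b^2}z-\frac{G}{b^3}z^2+\cdots
\end{equation}
This series has coefficients in $A_a$. So the coefficients of $s(z)$ lie in $A_a\cap\OO=A$. The variable $v$ occurs in (\ref{logder}) only through $s_1/b=v-x_1/b$. Therefore $e^{-vz}s(z)$ does not involve $v$, which means that $\partial s=zs$.

(b) and (c) Put $S(z)=s(z)/z$. For $z=z_1+z_2$, identity (\ref{W2}) reads:
\[
S(z_1)S(z_2)=b\,\big(\zeta(z_1)+\zeta(z_2)+\zeta(u)-\zeta(z+u)\big)S(z)
\]
By the definition of $S$, we have $\zeta(u)-\zeta(z+u)=s_1/b-\zeta(z)-S'(z)/S(z)$. So $\Theta$ vanishes under $X_l\mapsto s_l$. If $\tilde A$ denotes the quotient ring in (c), we obtain a surjection $\tilde A\to A':=C[\hat s]$.

The relations (\ref{theta}) reduce the number of factors of a monomial with index at least two, until at most one remains. Hence $1$ and the monomials $X_1^eX_l$ span $\tilde A$ over $C$. By (a):
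\[
s_1^es_l\equiv(-x_1)^{e+1}v^{l-1}/(l-1)!\pmod{aB}
\]
Modulo $a$, the elements $x_1,v,h$ (for $n=3$) or $x_1,v,h_2,h_3$ (for $n=4$) are algebraically independent. So $C$ is a polynomial ring, and a $C$-linear combination of $1$ and the $s_1^es_l$ lies in $aB$ only if all its coefficients lie in $aC$. Therefore these elements are independent over $C$, the map $\tilde A\to A'$ is bijective, and $A'\cap aB=aA'$.

By (\ref{logder}), $F,G\in A'_a$, so $A'_a=A_a$ by (\ref{local}). If $g\in A$ and $a^mg\in A'$ with $m\ge1$, then $a^{m-1}g\in A'$ because $A'\cap aB=aA'$. Thus $A=A'$.

Finally, each $\Theta_{ij}$ lies in the square of the ideal generated by all the variables over $k$. So no generator is redundant. Modulo $a$, the $\Theta_{ij}$ with $2\le i\le j$ are linearly independent quadratic forms over $k$. So no relation is redundant.
\end{proof}

\begin{remark}
For $(n,p,q)=(3,3,2)$, the cable $\hat s$ is homogeneous by (\ref{logder}). The congruence in (a) then identifies it with the cable $\hat\sigma$ of \cite[Thm.~5.7]{FK}. The formula $\sigma(u+z)\sigma(u-z)=\sigma(z)^2\sigma(u)^2(\wp(z)-\wp(u))$ gives:
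\[
s(z)s(-z)=a^2z^2\wp(z)+Fz^2
\]
So the constant $c_{6e}$ of \cite[\S 7.2]{FK} for this cable is the coefficient of $z^{6e-2}$ in the $\wp$-function with $g_2=0$ and $g_3=-4$. For example, $c_6=-1/7$.
\end{remark}

\section{Invariant Rings Which Are Not Cable Algebras}\label{sec:noncable}

In this section $A=\ker D_{3,p,q}$, where $0<q<p$. We prove the following.

\begin{theorem}\label{noncable}
Let $\lambda=q/p$.
\begin{itemize}
\item[{\bf (a)}] If $1/2<\lambda\le13/25$, then $A$ is neither finitely generated nor a cable algebra.
\item[{\bf (b)}] If $\lambda\le1/2$, or $\lambda\in\{\frac{11}{21},\frac{9}{17},\frac{7}{13},\frac59,\frac35\}$, then $A$ is finitely generated.
\end{itemize}
\end{theorem}

\subsection{A Nodal Cubic}
Put $d=p-q$, $\tau=2p/d$ and $\nu=\frac1d\ord_a$. The hypothesis of (a) says that $4<\tau\le25/6$. With $s_1,F,G,h$ as in \S\ref{defs}, set:
\[
Y=-F/s_1^2\,,\quad Z=-G/s_1^3\,,\quad y=Y-1\,,\quad z=Z-1\,,\quad \eta=Z^2-Y^3
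\]
Modulo $a$ we have $Y\equiv Z\equiv1$, $y/a^d\equiv2v/x_1$ and $\eta/a^{2p}\equiv h/x_1^6$. The last two residues are algebraically independent, and $y,\eta$ are local coordinates at $(Y,Z)=(1,1)$. So for $g\in k[Y,Z]$, the value $\nu(g)$ is the minimum of $\alpha+\tau\beta$ over the monomials $y^\alpha\eta^\beta$ in the expansion of $g$.

Grade $B$ by $\deg a=(0,-1/d)$, $\deg x_i=(i,(i-1)p/d)$ and $\deg v=(1,1)$. Then $D$ is homogeneous, and $s_1,F,G$ have degrees $(1,0),(2,0),(3,0)$. Give $Y$ and $Z$ the weighted degrees 2 and 3. By (\ref{local}), the component of $A$ of degree $(j,\mu)$ is $a^{-d\mu}s_1^j\,V(j,\mu)$, where:
\[
V(j,\mu)=\{g\in k[Y,Z]\mid g\text{ has weighted degree at most }j,\ \nu(g)\ge\mu\}
\]

Consider the irreducible polynomial of weighted degree 6:
\[
\phi=4(2z-3y)(4z+3y)-27y^3
\]
It is singular at $y=z=0$. On the curve $\eta=0$, parametrized by $(Y,Z)=(t^2,t^3)$, it equals $(t-1)^5(5t+1)$. Hence $\nu(\phi)=5$ if $\tau>4$, and $\nu(\phi)\ge1+\tau$ if $\tau\le4$. The curve $\phi=0$ is parametrized by:
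\begin{equation}\label{param}
y=6t(t-1)\,,\qquad z=\tfrac92t(t-1)(2-3t)\,,\qquad \eta=-\tfrac{27}{4}t^4(t-1)(5t-1)
\end{equation}
Let $g^*\in k[t]$ be the result of this substitution in $g\in k[Y,Z]$. Then $g^*=0$ if and only if $\phi$ divides $g$.

Until \S\ref{proofnoncable}, assume that $4<\tau\le25/6$. Define $\Gamma=a^{-5d}s_1^6\phi\in A$, which has degree $(6,5)$. The element of $A$ given by $g\in V(j,\mu)$ lies in $\Gamma A$ if and only if $g^*=0$.

\begin{lemma}\label{slope}
The following properties hold.
\begin{itemize}
\item[{\bf (a)}] If $(j,\mu)$ is the degree of a non-constant homogeneous element of $A\setminus\Gamma A$, then $\mu<\tau j/5$.
\item[{\bf (b)}] If $0<\theta<\tau/5$, then some such element has $\mu>\theta j$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\alpha+\tau\beta\ge\mu$. Under (\ref{param}), $y^\alpha\eta^\beta$ has order $\alpha+4\beta\ge4\mu/\tau$ at $t=0$, and order $\alpha+\beta\ge\mu/\tau$ at $t=1$. Either equality forces $\alpha=0$ and $\beta=\mu/\tau$. So for $g\in V(j,\mu)$:
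\begin{equation}\label{orders}
\deg g^*\le j\,,\qquad \ord_0g^*\ge4\mu/\tau\,,\qquad \ord_1g^*\ge\mu/\tau
\end{equation}

(a) The case $j=0$ is clear. Suppose that $j>0$, $g^*\ne0$ and $5\mu\ge\tau j$. Then equality holds throughout (\ref{orders}). So $e=\mu/\tau$ is a positive integer and $g^*=c'(t^4(t-1))^e$ with $c'\ne0$. Let $c$ be the coefficient of $\eta^e$ in the expansion of $g$. Comparing leading terms at $t=0$ and at $t=1$ gives:
\[
c'=c\,(27/4)^e=c\,(-27)^e
\]
Hence $(-4)^e=1$, a contradiction.

(b) Fix a rational $\theta'$ with $\theta<\theta'<\tau/5$. Let $j$ be large, with $\mu=\theta'j\in\Z$. Counting monomials and linear conditions gives:
\begin{equation}\label{count}
\dim V(j,\mu)\ge\frac{j^2}{12}-\frac{\mu^2}{2\tau}+O(j)
\end{equation}
Filter $V(j,\mu)$ by divisibility by $\phi^e$, for $0\le e\le j/6$. The $e$-th quotient is the image of $V(j-6e,\mu-5e)$ under $g\mapsto g^*$. Put:
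\[
m_e=j-6e-\tfrac5\tau\max\{\mu-5e,0\}
\]
If $5e\le\mu$, then $m_e\ge(1-5\theta'/\tau)j$, because $\tau\le25/6$. So all $m_e\ge0$, and the $e$-th quotient has dimension at most $m_e+1$ by (\ref{orders}). Since $\mu/5\le j/6$, the sum of these bounds is $j^2/12-\mu^2/(2\tau)+O(j)$.

If (b) fails, the quotients with $5e<(\theta'-\theta)j$ are zero. The upper bound then drops by a positive multiple of $j^2$, contradicting (\ref{count}).
\end{proof}

For $0<\theta<\tau/5$, let $A(\theta)$ be the subring of $A$ spanned by the components with $\mu\le\theta j$. Lemma~\ref{slope} shows:
\begin{equation}\label{union}
A\text{ is the increasing union of the proper subrings }A(\theta)+\Gamma A
\end{equation}

\subsection{Locally Nilpotent Derivations of $A$}

\begin{lemma}\label{rigid}
If $\delta\ne0$ is a locally nilpotent derivation of $A$, then $\delta\Gamma\ne0$.
\end{lemma}

\begin{proof}
Write $\{f_1,\dots,f_4\}$ for the wedge product of the forms $df_i/f_i$. Define:
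\[
\omega=\frac{da\wedge ds_1\wedge dF\wedge dG}{a\,s_1^6\phi}=\frac{da}{a}\wedge\frac{ds_1}{s_1}\wedge\frac{dy\wedge dz}{\phi}
\]
This form is regular on $\operatorname{Spec}A_{a\Gamma}$. Direct calculation gives:
\begin{equation}\label{logform}
\omega=\frac{y\eta}{2Z\phi}\,\{a,s_1,y,\eta\}=\frac1{72}\Big\{a,\ s_1,\ \frac{y^3}{\phi},\ \frac{2z-3y}{4z+3y}\Big\}
\end{equation}
A form $\{f_1,\dots,f_4\}$ has at most a simple pole along any prime divisor of a smooth variety.

Suppose that $\Gamma\in E:=\ker\delta$. A subalgebra of an affine domain becomes finitely generated after one non-zero element is inverted \cite[\S 2.2]{DK}. So there is a non-zero $c\in\Gamma E$ such that $U=\operatorname{Spec}E_c$ is a smooth variety and $\operatorname{Spec}A_c=U\times\A^1$.

Since $aA=A\cap aB$, the locus $a=0$ in $U\times\A^1$ is empty or is a prime divisor with valuation $\ord_a$. We have $\nu(y\eta/(Z\phi))=\tau-4>0$. So the first formula in (\ref{logform}) shows that $\omega$ has no pole there. Thus $\omega$ is a non-zero regular 4-form on $U\times\A^1$. Such a form has a pole of order at least two along $U\times\{\infty\}\subset U\times\PP^1$. This contradicts the second formula in (\ref{logform}).
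\end{proof}

\begin{lemma}\label{allLND}
Let $\delta\ne0$ be a locally nilpotent derivation of $A$.
\begin{itemize}
\item[{\bf (a)}] Every $\delta$-cable is finite.
\item[{\bf (b)}] $\ker\delta\subset A(\theta)$ for some $\theta<\tau/5$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. By (\ref{local}), $\delta$ has finitely many homogeneous components.

(a) Consider the grading by $\ell=5j-6\mu$. By Lemma~\ref{slope}(a), it is non-negative on $A$, and its part of degree zero is $k[\Gamma]$. Let $\delta'$ be a locally nilpotent component of $\delta$ on which $\ell$ is minimal, and suppose that $\ell(\delta')\le0$. Then $\delta'\Gamma\in k[\Gamma]$, so $\delta'\Gamma$ is a constant. It is non-zero by Lemma~\ref{rigid}. Thus $\delta'$ lowers $j$ by 6 and kills $a,s_1,F,G$, which is absurd. So every component of $\delta$ raises $\ell$, and $\bigcap_l\delta^lA=0$.

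(b) For all $\theta<\tau/5$ close enough to $\tau/5$, the function $\mu-\theta j$ is maximal on just one component $\delta'$ of $\delta$, which does not depend on $\theta$. This component is locally nilpotent. The top form of an element of $\ker\delta$ with respect to $\mu-\theta j$ lies in $E:=\ker\delta'$. So it suffices to show that $E\subset A(\theta)$ for $\theta$ close to $\tau/5$.

By Lemma~\ref{rigid} and factorial closure, $E\cap\Gamma A=0$. Hence all non-zero degrees occurring in $E$ satisfy $\mu<\tau j/5$. It remains to show that they lie in the cone spanned by finitely many of them. This is clear if they are proportional.

Otherwise, let $L\subset k(Y,Z)$ be the field of quotients of homogeneous elements of $E$ of equal degree. Since $E$ has transcendence degree 3, that of $L$ is at most one. By Gordan's form of L\"uroth's Theorem, $L=k(g_1/g_2)$ for some $g_1,g_2\in B$. Choose homogeneous $c_1,\dots,c_m\in E$ whose degrees generate the same group as all degrees in $E$. Then each homogeneous $g\in E$ is a Laurent monomial in the $c_i$ times an element of $L$.

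If $g$ is irreducible in $B$, it therefore divides some $c_i$ or a non-zero $k$-linear combination of $g_1$ and $g_2$. Its ordinary degree is then bounded, so only finitely many pairs $(j,\mu)$ arise from such $g$. Since $E$ is factorially closed in $B$, these pairs generate all degrees in $E$.
\end{proof}

\subsection{Proof of Theorem~\ref{noncable}}\label{proofnoncable}
(a) By (\ref{union}), $A$ is not finitely generated. Suppose that $(A,\delta)$ is a cable pair. By Lemma~\ref{allLND}, $A$ is generated by some $A(\theta)$ and a finite set. This again contradicts (\ref{union}).

(b) We may assume that $k$ is algebraically closed. Write $\tau=\beta/\alpha$ in lowest terms. Let $X$ be the weighted blow-up of $\operatorname{Proj}k[s_1,F,G]=\PP(1,2,3)$ at the smooth point $(Y,Z)=(1,1)$, with weights $\alpha,\beta$ on $y,\eta$. Its exceptional curve $E$ has $\ord_E=\alpha\nu$. If $T$ is the strict transform of the anticanonical curve $\phi=0$, then:
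\[
-K_X\sim T+(\alpha\nu(\phi)-\alpha-\beta+1)E
\]
If $\lambda\le1/2$, then $\tau\le4$. The coefficient of $E$ is positive, so $-K_X$ is big. The five listed values have $\beta=4\alpha+1$ with $1\le\alpha\le5$. Then $-K_X\sim T$ and $T^2=6-25/\tau>0$, so $-K_X$ is big again.

The minimal resolution $\tilde X$ therefore has big anticanonical divisor. Testa, V\'arilly-Alvarado and Velasco \cite{TVV} proved that a smooth projective rational surface with this property has finitely generated Cox ring. Hence the multi-section ring of any finite set of $\Q$-divisors on $\tilde X$ is finitely generated. The ring $A\cong\bigoplus_{j,m\in\Z}V(j,m/d)$ is of this kind, for the pull-backs of the curve $s_1=0$ and of $-(\alpha/d)E$. $\Box$

\section{Roberts' Derivations}

We now take all $n_i=1$. For $0<q_i<p_i$, let $\mathcal{A}$ be the kernel of:
\[
\mathcal{D}=\sum_{i=1}^ra_i^{p_i}\frac{\partial}{\partial y_i}+a_1^{q_1}\cdots a_r^{q_r}\frac{\partial}{\partial v}
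\]
Roberts' ring $\mathcal{A}_m$ is the case $r=3$, $p_i=m+1$, $q_i=m$. Put $H_{ij}=a_i^{p_i}y_j-a_j^{p_j}y_i$.

\begin{corollary}\label{roberts}
If $\sum_iq_i/p_i\ge2$, then $\mathcal{A}$ is a cable algebra which is not finitely generated. Suppose that $r\ge3$ and all $q_i/p_i\ge2/3$, or that $r\ge4$ and all $q_i/p_i\ge1/2$. Then there are infinite $\partial$-cables $\hat s_i$ rooted at $a_i^{p_i-q_i}$, and for any such cables:
\[
\mathcal{A}=k[a_i,H_{ij},\hat s_i\mid1\le i,j\le r]
\]
\end{corollary}

\begin{proof}
By the First Fundamental Theorem for $SL_2$, the ring $P^D$ is generated by the $a_i^{p_i}$ and the $H_{ij}$. The latter have weight zero. Now apply Theorems~\ref{generators} and \ref{roots}.
\end{proof}

For $\mathcal{A}_2$ this is \cite[Thm.~8.2]{FK}. For $\mathcal{A}_m$ with $m\ge3$, it is the extension proposed in \cite[Rem.~8.4]{FK}.

\begin{corollary}\label{kuroda}
Let $r=3$, $p_i=p$ and $q_i=q$, where $1/2<q/p\le13/25$. Then $\mathcal{A}$ is not finitely generated, although $\Lambda<2$.
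\end{corollary}

\begin{proof}
We remove symmetries as in \cite[\S 7.2]{Book}. The torus $t_1t_2t_3=1$ acts by $a_i\mapsto t_ia_i$ and $y_i\mapsto t_i^py_i$, and $S_3$ permutes the indices. These generate a reductive group which fixes $v$ and commutes with $\mathcal{D}$.

Put $a=a_1a_2a_3$ and $\rho_i=y_i/a_i^p$. The invariants of this group in $k[a_i,y_i]$ are spanned by the products $a^m\psi(\rho_1,\rho_2,\rho_3)$, where $\psi$ is symmetric of degree at most $m/p$ in each variable. They form the polynomial ring in $a$ and $x_j=\frac{(3-j)!}{6}a^pe_j(\rho_1,\rho_2,\rho_3)$ for $1\le j\le3$, where $e_j$ is the elementary symmetric polynomial. On $k[a,x_1,x_2,x_3,v]$, the derivation $\mathcal{D}$ restricts to $D_{3,p,q}$. So finite generation of $\mathcal{A}$ would imply that of $\ker D_{3,p,q}$, contrary to Theorem~\ref{noncable}(a).
\end{proof}

\section{Further Comments and Questions}

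\subsection{$Q$-Ideals}
Generating series also answer the question in \cite[\S 9.3]{FK}. Let $\Omega=k[x_0,x_1,\dots]$ be the infinite polynomial ring, put $x(z)=\sum_lx_lz^l$, and write:
\[
x(z_1)x(z_2)=\sum_{i,j\ge0}\theta_{2i}^{(j)}(z_1+z_2)^j\Big(\frac{z_1-z_2}{2}\Big)^{2i}
\]
The down operator $\Delta:x_l\mapsto x_{l-1}$ multiplies this series by $z_1+z_2$, and $\theta_{2i}^{(0)}=\sum_l(-1)^lx_lx_{2i-l}$. So the sequences $(\theta_{2i}^{(j)})_j$ form a $\Delta$-basis in the sense of \cite{FK}. The fundamental $Q$-ideal $\mathcal{Q}_{2d}$ is thus generated by the $\theta_{2i}^{(j)}$ with $i\ge d$.

\begin{theorem}\label{Qideals}
For $d\ge1$, $\mathcal{Q}_{2d}$ is the kernel of the homomorphism $\psi:\Omega\to k[v,c_0,\dots,c_{d-1}]$ given by $x(z)\mapsto e^{vz}c(z)$, where $c(z)=\sum_ic_iz^i$. Hence $\mathcal{Q}_{2d}$ is prime, and $\Omega/\mathcal{Q}_{2d}$ has transcendence degree $d+1$ and is generated over $k$ by one cable.
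\end{theorem}

\begin{proof}
Both ideals are homogeneous for $\deg x_l=(1,l)$, and neither contains a non-zero form of degree at most one. Let $m\ge2$. Identify the graded dual of the space of forms of degree $m$ with the ring $k[e_1,\dots,e_m]$ of symmetric polynomials, by evaluating functionals on $x(z_1)\cdots x(z_m)$.

The annihilator of $\ker\psi$ is spanned by the coefficients of the monomials in $v,c_i$ in $e^{ve_1}c(z_1)\cdots c(z_m)$. These are powers of $e_1$ times symmetric polynomials of degree less than $d$ in each $z_i$. So this annihilator consists of the polynomials of total degree less than $d$ in $e_2,\dots,e_m$.

The annihilator of $\mathcal{Q}_{2d}$ consists of the symmetric $g$ which have degree less than $d$ in $\pi=z_1z_2$, when written in terms of $\pi,z_1+z_2,z_3,\dots,z_m$. Let $e'_j$ be the elementary symmetric polynomials in $z_3,\dots,z_m$. Then $e_j=\pi e'_{j-2}+(z_1+z_2)e'_{j-1}+e'_j$. If $g$ has degree $n$ in $e_2,\dots,e_m$, with top form $g_n$, then its coefficient of $\pi^n$ is $g_n(e_1;1,e'_1,\dots,e'_{m-2})\ne0$. So $\deg_\pi g=n$, and the two annihilators agree.

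Finally, $e^{vz}c(z)$ determines $v$ and $c$ when $c\ne0$, which gives the transcendence degree. Its coefficients form a cable for $\partial/\partial v$.
\end{proof}

\subsection{The Remaining Range}\label{remaining}
Theorem~\ref{generators} settles the existence of infinite $\partial$-cables for every derivation (\ref{general}). It does not say when $A$ is finitely generated for $\Lambda<2$. For $D_{3,p,q}$, the undecided values are $13/25<q/p<2/3$, apart from the five values in Theorem~\ref{noncable}(b). These five values show that finite generation is not governed by a single inequality. Is the kernel finitely generated for only finitely many ratios $q/p$ between $1/2$ and $2/3$?

\end{document}
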